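\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\wideg}{wideg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The analytic classification of generic $p$-adic Siegel disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a generic automorphism of the $p$-adic open unit disk with an
irrationally indifferent fixed point is determined, up to analytic conjugacy on
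the whole disk, by the multipliers of its periodic orbits. Here generic means
minimally ramified. We find a unique normal form for these maps and describe
exactly which sequences of multipliers occur. The complete invariant is a Witt
vector of fixed point indices. These results hold for every prime $p$, and also
in characteristic $p$. In characteristic zero we further show that a map with
$O(p^n)$ points of period $p^n$, none of them parabolic, has no non-trivial
deformation with constant multipliers.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020):} 37P20, 37F50, 11S82,
11S15, 13F35

\smallskip\noindent{\bf Key words:} Siegel disks; Multipliers; Normal forms;
Ramification; Witt vectors.

\section{Introduction}

Let $p$ be a prime. Let $K$ be an algebraically closed field, complete for a
non-trivial non-Archimedean absolute value, whose residue field $k$ has
characteristic $p$. The main example is $K=\mathbb{C}_p$, but $K$ may have
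characteristic $p$. Let $\cO$ and $D$ be the closed and the open unit disk of
$K$. Fix $\lambda\in K$ with $|\lambda|=1$, not a root of unity, and put
\[
\cG_\lambda:=\lambda x+x^2\cO[[x]],\qquad
\cA:=\{h\in x\cO[[x]]:|h'(0)|=1\}.
\]
Thus $\cA$ is the group of analytic automorphisms of $D$ fixing $0$. Its elements
are isometries. We call $f,g\in\cG_\lambda$ \emph{conjugate} if
$h\circ f=g\circ h$ for some $h\in\cA$.

On a complex Siegel disk the map is conjugate to a rotation, and the multiplier
at the center is the only invariant. Over $\mathbb{C}_p$ the same holds near the
center, by a theorem of Herman and Yoccoz \cite{HY}. However, the $p$-adic Siegel
disks of a rational map, that is, the disk components of its domain of
quasi-periodicity, contain infinitely many periodic points \cite{RL}. The
linearization therefore describes only part of the Siegel disk. For
$P_\lambda(x)=\lambda x+x^2$ the Siegel disk is $D$. Lindahl \cite{Lin13} computed
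the radius $r(P_\lambda)$ of the linearization disk when $p\geq3$ and
$1/p<|1-\lambda|<1$. He showed that the linearization breaks down before it
reaches any nonzero periodic point, and asked whether there is a dynamical
obstruction.

In this paper we consider the whole disk $D$. We determine what replaces the
rotation there, and which dynamical data determine the map.

If $|1-\lambda^n|=1$ for all $n\geq1$, there are no small divisors, and every
$f\in\cG_\lambda$ is conjugate to $\lambda x$. We exclude this case and let $m\geq1$
be the least integer with $|1-\lambda^m|<1$. It is prime to $p$. We write $f^l$
for the $l$th iterate of $f$, and $f(x)^l$ for the $l$th power. The Weierstrass
degree $\wideg$ of a series in $\cO[[x]]$ is the order of its reduction. If it is
finite, it is the number of zeros in $D$. Put
\[
i_n(f):=\wideg(f^{mp^n}-x)-1,\qquad e_n:=1+p+\dots+p^n .
\]
One always has $i_n(f)\geq me_n$, and $f$ is \emph{minimally ramified} if equality
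holds for all $n\geq 0$ \cite{LRL1}. Let $\cM_\lambda\subset\cG_\lambda$ be the set of
minimally ramified series. This is the generic case: $\cM_\lambda$ is defined by
the non-vanishing in $k$ of one nonzero polynomial in the first $2m$ nonlinear
coefficients \cite[Theorem A]{LRL2}. For $p\geq3$ and $m=1$ it contains
$P_\lambda$, and it is the class of quadratic-like maps of \cite{Lin13}.

A cycle is \emph{parabolic} if its multiplier is a root of unity. Suppose that
$f\in\cM_\lambda$ has no parabolic cycle in $D$, which is automatic in
characteristic $p$. Then the cycles of $f$ in $D\setminus\{0\}$ form a sequence
$C_0,C_1,\dots$, where $C_n$ has minimal period $mp^n$. Let $\mu_n(f)$ be the
multiplier of $C_n$. Our main result is the following.

\begin{thmA}\label{thmA}
Let $f,g\in\cM_\lambda$ have no parabolic cycles. Then $f$ and $g$ are analytically
conjugate on the whole open unit disk if and only if $\mu_n(f)=\mu_n(g)$ for all
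$n\geq0$.
\end{thmA}

No topological conjugacy between $f$ and $g$ is assumed, nor any closeness. Since
$r(f)$ is a conjugacy invariant, it is a function of the multipliers. In this
sense the periodic orbits do decide where the linearization stops, even when none
of them lies there.

The rotation is replaced by a lacunary series. Put
\[
\cC:=\{c=(c_0,c_1,\dots)\in\cO^{\mathbb N}:\ |1-c_0|=1,\text{ and also }
|c_0|=1\text{ if }p=2\}.
\]

\begin{thmA}\label{thmB}
Every $f\in\cM_\lambda$ is conjugate to
\[
P_{\lambda,c}(x):=\lambda x\Bigl(1+x^m+\sum_{n\geq0}c_nx^{2me_n}\Bigr)^{1/m}
\]
for exactly one $c\in\cC$. Conversely, $P_{\lambda,c}\in\cM_\lambda$ for all $c\in\cC$.
\end{thmA}

In particular, no finite number of coefficients determines the conjugacy class.
For $K=\mathbb C_p$, $p\geq3$ and $1/p<|1-\lambda|<1$, all the maps in $\cM_\lambda$ have
the same linearization disk \cite{Lin13}. By Theorem \ref{thmB} they nevertheless
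have infinitely many independent moduli. The class of $P_\lambda$ is $c=0$.

We next describe the multipliers that occur. We state this for $m=1$, to which the
general case is reduced in Section \ref{sec:general}. Let $W(R)$ be the ring of
$p$-typical Witt vectors $(\alpha_0,\alpha_1,\dots)$ over a ring $R$. Write
$[\mu]=(\mu,0,0,\dots)$, and let $V$ be the shift to the right. We regard $\cC$ as
a subset of $W(\cO)\subset W(K)$. To every $f\in\cM_\lambda$ we attach an
\emph{index} $\alpha(f)\in W(\cO)$. In characteristic zero, its $n$th ghost
component is the sum of the residues of $dx/(x-f^{p^n}(x))$ in $D$.

\begin{thmA}\label{thmC}
Let $|1-\lambda|<1$. The index induces a bijection from the set of conjugacy
classes in $\cM_\lambda$ onto $\cC$. If $f$ has no parabolic cycles and
$\mu_n=\mu_n(f)$, then
\begin{equation}\label{eq:index}
\alpha(f)=\frac1{1-[\lambda]}+\sum_{n\geq0}V^n\Bigl(\frac1{1-[\mu_n]}\Bigr)
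\quad\text{in }W(K).
\end{equation}
A sequence $(\mu_n)_{n\geq0}$ in $K$ that contains no root of unity is the
multiplier sequence of some $f\in\cM_\lambda$ if and only if the right-hand side of
\eqref{eq:index} lies in $\cC$.
\end{thmA}

Beyond minimal ramification we do not obtain a classification, but we do prove
rigidity under deformations. A family $f_t(x)\in\lambda x+x^2\cO[[t,x]]$, with
$t\in D$, is \emph{isospectral} if for each $N\geq1$ the set
$\{(f_t^N)'(z):z\in D,\ f_t^N(z)=z\}$ is independent of $t$.

\begin{thmA}\label{thmD}
Let $K$ have characteristic zero and let $f_t$ be an isospectral family. Suppose
that $f_0$ has no parabolic cycles and that $i_n(f_0)=O(p^n)$. Then $f_t$ is
conjugate to $f_0$ for all $t$ near $0$.
\end{thmA}

By results of Sen \cite{Sen} and of Laubie and Sa\"{\i}ne \cite{LS}, the growth
condition holds as soon as $i_{n+1}<(p^2-p+1)i_n$ for a single $n$. It cannot be
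dropped: formal groups of height two give counterexamples with $i_n=O(p^{2n})$.

Section \ref{sec:prelim} collects facts on periodic points and residues. In
Section \ref{sec:index} we construct the index. We show that, modulo $p$ and
$\lambda-1$, its $n$th coordinate first involves the coefficient of $x^{2e_n+1}$
and involves no later one. In Section \ref{sec:normal} we remove the other
coefficients up to any finite order, and use the periodic points to pass to the
limit. Section \ref{sec:classification} completes the proofs of Theorems
\ref{thmA}--\ref{thmC}. Section \ref{sec:deform}, which does not depend on
Sections \ref{sec:index}--\ref{sec:classification}, proves Theorem \ref{thmD} and
ends with the example of formal groups.

\subsection{Further remarks}

\begin{remark}
The closest earlier work concerns the position of the cycles, or the reduction of
$f$. The cycles of minimally ramified series were counted and located in
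\cite{Lin13,LRL1}. Over a perfect residue field, Wintenberger's theory of the field
of norms relates wild automorphisms of infinite order to $\mathbb Z_p$-extensions of
local fields \cite{Win}. Keating \cite{Kea} and Laubie, Movahhedi and Salinier
\cite{LMS} applied it to minimally ramified series. Nordqvist and Rivera-Letelier
\cite{NRL} studied the residue fixed point index in characteristic $p$, which
corresponds to our coordinate $\alpha_0$. For a double fixed point they gave a
normal form modulo $x^{p+3}$; see Remark \ref{rem:nottingham} for the full one.
We know of no earlier classification on the whole disk over $K$.
\end{remark}

\begin{remark}
Multiplier rigidity is familiar for expanding circle maps \cite{SS} and for complex
rational maps \cite{McM,JX}. Theorem \ref{thmD} has the form of McMullen's theorem,
with formal groups in the role of flexible Latt\`es maps. The maps considered here
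are isometries, so there is no expansion to use.
\end{remark}

\begin{remark}
In characteristic $p$, maps in $\cM_\lambda$ need not be linearizable on any disk
\cite{Lin04,Ren}. Theorems \ref{thmA}--\ref{thmC} classify them on $D$. We make no
claim about their classification as germs.
\end{remark}

\section{Periodic points and residues}\label{sec:prelim}

Until Section \ref{sec:general} we assume $m=1$, that is, $|1-\lambda|<1$. Let
$\varpi$ be one of $p$ and $\lambda-1$ with the largest absolute value. A bar denotes
reduction. For a Laurent series $\phi=\sum b_jx^j$ put $|\phi|_r:=\sup|b_j|r^j$. Let
$\overline D_r$ be the closed disk of radius $r$ about $0$. Put
\[
\delta(a_2,a_3):=
\begin{cases}
a_2(a_2^2-a_3)&\text{if }p\geq3,\\
a_2a_3(a_2^2-a_3)&\text{if }p=2.
\end{cases}
\]

\begin{proposition}[{\cite[Exemple 3.19]{RL}, \cite[Theorem E]{LRL1}}]\label{prop:min}
Let $g=x+a_2x^2+a_3x^3+\cdots$ be a power series over a field of characteristic $p$.
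Then $\ord(g^{p^n}-x)=e_n+1$ for all $n\geq0$ if and only if $\delta(a_2,a_3)\neq0$.
\end{proposition}

We also call such a series $g$ minimally ramified. The proposition shows that
$P_{\lambda,c}\in\cM_\lambda$ for $c\in\cC$.

\subsection{The cycles}

Let $G\in x\cO[[x]]$. Then $G^i(y)-G^i(x)$ is divisible by $y-x$, and the quotient
equals $(G^i)'$ on the diagonal. Putting $y=G(x)$ and summing over $0\leq i<l$, we get
$S\in\cO[[x]]$ such that
\begin{equation}\label{eq:divide}
G^l-x=(G-x)S,\qquad S(z)=\sum_{i<l}G'(z)^i\quad\text{if }G(z)=z .
\end{equation}
In particular, $S$ is a unit if $|G'(0)-1|<1$ and $p\nmid l$. For $f\in\cM_\lambda$ put
\[
\Phi_0:=\frac{f-x}{x},\qquad \Phi_n:=\frac{f^{p^n}-x}{f^{p^{n-1}}-x}\quad(n\geq1).
\]
Then $\wideg\Phi_n=p^n$ and $0<|\Phi_n(0)|\leq|\varpi|$. The following lemma is
essentially contained in \cite{Lin13,LRL1}.

\begin{lemma}\label{lem:cycles}
Let $f\in\cM_\lambda$.
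\begin{enumerate}
\item All minimal periods in $D$ are powers of $p$. For each $n\geq0$ there is at most
one cycle $C_n\subset D\setminus\{0\}$ of minimal period $p^n$. If it exists, its
multiplier $\mu_n$ satisfies $0<|1-\mu_n|<1$, and $\prod_{z\in C_n}|z|\leq|\varpi|$.
\item The cycle $C_n$ exists unless, for some $j<n$, the cycle $C_j$ exists and $\mu_j$
is a root of unity of order $p^{n-j}$.
\end{enumerate}
In particular, infinitely many of the $C_n$ exist. All of them exist if $f$ has no
parabolic cycles, and this is always so in characteristic $p$.
\end{lemma}

\begin{proof}
The assertion on periods follows from \eqref{eq:divide}. A cycle $C_n$ provides $p^n$
distinct zeros of $\Phi_n$, hence all of them. So $C_n$ is unique, its points are simple
zeros of $f^{p^n}-x$, and the product of their absolute values is $|\Phi_n(0)|$. Also
$|f'-1|<1$ on $D$. This proves part 1.

The zero of $\Phi_0$ is $C_0$. If $n\geq1$ and $C_n$ does not exist, then a zero of $\Phi_n$
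lies in some $C_j$ with $j<n$. By \eqref{eq:divide}, the number $\nu=\mu_j^{p^{n-1-j}}$
satisfies $1+\nu+\dots+\nu^{p-1}=0$. In characteristic $p$ this forces $\mu_j=1$, which
is excluded. In characteristic zero it says that $\mu_j$ has order $p^{n-j}$. This
proves part 2. Thus each existing cycle accounts for at most one missing cycle. Finally,
in characteristic $p$ the only root of unity in $1+D$ is $1$.
\end{proof}

The periodic points will supply the compactness that $\cO$ lacks.

\begin{lemma}\label{lem:vitali}
Let $f\in\cM_\lambda$. A sequence in $\cO[[x]]$ that converges at every periodic point of
$f$ converges coefficientwise.
\end{lemma}

\begin{proof}
Let $\psi_i$ be the differences of consecutive terms, and fix $0<r<1$. Let $Z$ be a union of
$s$ of the cycles $C_n$, and put $\Pi=\prod_{z\in Z}(x-z)$. The points of a cycle have the same
absolute value, so Lemma \ref{lem:cycles} gives $|\Pi|_r\leq\max(r,|\varpi|)^s$. Write
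$\psi_i=\Pi\chi_i+\rho_i$, with $\chi_i\in\cO[[x]]$ and $\deg\rho_i<\deg\Pi$. The polynomial
$\rho_i$ interpolates $\psi_i$ on $Z$, so $\rho_i\to0$. Hence
$\limsup|\psi_i|_r\leq\max(r,|\varpi|)^s$ for every $s$, and $|\psi_i|_r\to0$.
\end{proof}

\subsection{Residues}

In this subsection the field has characteristic zero. If $\phi=\sum b_jx^j$ and
$|b_j|r^j\to0$ as $j\to\pm\infty$, put $\Res_r\phi:=b_{-1}$. For a meromorphic function on
$\overline D_r$ with no pole on $|x|=r$, this is the sum of its residues. Let
$h=h'(0)x+\cdots$ converge on $\overline D_r$, with $|h'(0)|=1$ and $|h-h'(0)x|_r<r$. Then
\begin{equation}\label{eq:res}
|\Res_r\phi|\leq r|\phi|_r,\qquad \Res_r\bigl((\phi\circ h)\,h'\bigr)=\Res_r\phi .
\end{equation}
The equality holds because $h(x)^jh'(x)$ is a derivative for $j\neq-1$. Moreover,
$(h(x)-h(y))/(x-y)$ is an invertible analytic function on $\overline D_r\times\overline D_r$.
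Take its logarithmic derivative in $x$, and then differentiate in $y$. This shows that
\begin{equation}\label{eq:kernel}
\frac{h'(x)}{h(x)-h(y)}-\frac1{x-y}
\qquad\text{and}\qquad
\frac{h'(x)h'(y)}{(h(x)-h(y))^2}-\frac1{(x-y)^2}
\end{equation}
are analytic on $\overline D_r\times\overline D_r$.

\section{The index of a Siegel disk}\label{sec:index}

The ghost components of a Witt vector $\alpha$ are
$\sum_{j\leq n}p^j\alpha_j^{p^{n-j}}$, for $n\geq0$. They are ring homomorphisms, and they
determine $\alpha$ over a ring without $p$-torsion. The $n$th ghost component of $V^j\alpha$ is
$p^j$ times the $(n-j)$th one of $\alpha$ if $n\geq j$, and is zero otherwise.

We work with a universal series. Let $B_0$ be the $p$-adic completion of
$\mathbb Z[a_2,a_3,\dots][1/\delta(a_2,a_3)]$, and put
\[
B:=B_0[[\varepsilon]],\qquad J:=(p,\varepsilon),\qquad
F(x):=(1+\varepsilon)x+\sum_{j\geq2}a_jx^j .
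\]
The ring $B$ is a $J$-adically complete domain of characteristic zero, and the ideals $p^nB$ are
closed. Every $f\in\cM_\lambda$ is the image of $F$ under a continuous homomorphism $B\to\cO$,
which we write $b\mapsto b(f)$. The same applies to series with $f'(0)=1$ and minimally
ramified reduction. Modulo any power of $J$, an element of $B$ is a polynomial in $\varepsilon$,
$1/\delta$ and finitely many $a_j$.

By Proposition \ref{prop:min} and the Nullstellensatz, $x-F^{p^n}$ is congruent modulo $J$ to
$x^{e_n+1}$ times a unit of $B[[x]]$. It is therefore invertible in the ring
$\varprojlim_l(B/J^l)((x))$. Let $w_n\in B$ be the coefficient of $x^{-1}$ in its inverse. Over
a field of characteristic zero this expansion specializes to the Laurent expansion near $|x|=1$,
so
\begin{equation}\label{eq:wn}
w_n(f)=\Res_r\frac{1}{x-f^{p^n}(x)}
\end{equation}
whenever $r<1$ and all the zeros of $x-f^{p^n}$ in $D$ satisfy $|z|<r$.

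\subsection{Integrality}

\begin{proposition}\label{prop:integral}
There is a unique $\alpha=(\alpha_n)_{n\geq0}\in W(B)$ with ghost components $w_n$.
\end{proposition}

The \emph{index} of $f$ is $\alpha(f):=(\alpha_n(f))_{n\geq0}$. The proof combines two known
tools. One is a trace formula for transfer operators of polynomials, as in \cite{LSY}. The other
is that the traces of the powers of a matrix are ghost components, as in \cite{Alm}. We choose
the weight of the operator so that only the periodic points in the open unit disk contribute.

\begin{proof}
For $d\geq4$, let $\sigma_d$ be the continuous endomorphism of $B$ that sends $a_d$ to $1$, sends
$a_j$ to $0$ for $j>d$, and fixes the other variables. Then $G:=\sigma_d(F)$ is a monic
polynomial of degree $d$. Fix $N=p^n$. We first show that
$\sigma_d(w_0),\dots,\sigma_d(w_n)$ are ghost components over $B$.

Let $M=p^j$ with $j\leq n$. By Weierstrass preparation, $G^M-x=\Pi_MQ_M$. Here $\Pi_M\in B[x]$ is
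monic and congruent to $x^{e_j+1}$ modulo $J$, and $Q_M\in B[x]$ is a unit of $B[[x]]$. As
$B[x]/(\Pi_N)=B[[x]]/(\Pi_N)$, there is $E\in B[x]$ that is divisible by all the $Q_M$ and
congruent to $1$ modulo $\Pi_N$. Put
\[
E_M:=\prod_{i=0}^{M-1}E\circ G^i .
\]
The ideal $(G^N-x)$ of $B[[x]]$ is stable under composition with $G$, and it is contained in
$(G^M-x)$. Hence $(E_M-1)/(G^M-x)\in B[[x]]$. On the other hand, $E_M/(G^M-x)$ is a polynomial
divided by $\Pi_M$. Since the lower coefficients of $\Pi_M$ lie in $J$, the $J$-adic expansion
of this fraction is its expansion in $B((1/x))$. Write $[\,\cdot\,]_\infty$ for the coefficient
of $x^{-1}$ in $B((1/x))$. We have shown that
\begin{equation}\label{eq:infinity}
-\sigma_d(w_j)=\Bigl[\frac{E_M}{G^M-x}\Bigr]_\infty .
\end{equation}

Define a $B$-linear operator $L$ on polynomials by
\[
(L\phi)(y):=\sum_{G(x)=y}\frac{E(x)\phi(x)}{G'(x)}
=\Bigl[\frac{E\phi}{G-y}\Bigr]_\infty
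=\sum_{l\geq0}y^l\Bigl[\frac{E(x)\phi(x)}{G(x)^{l+1}}\Bigr]_\infty .
\]
By the chain rule, $L^M$ is given by the same formulas with $G^M$ and $E_M$ in place of $G$ and
$E$. We have $\deg L\phi\leq(\deg\phi+\deg E)/d$. So $L$ preserves the free module of polynomials
of degree at most $\deg E$, and it lowers every larger degree. The trace of $L^M$ on this module
is therefore the sum of all the diagonal entries of $L^M$ in the basis $(x^l)_{l\geq0}$. By
\eqref{eq:infinity},
\[
\Tr L^M=\sum_{l\geq0}\Bigl[\frac{E_M(x)\,x^l}{G^M(x)^{l+1}}\Bigr]_\infty
=\Bigl[\frac{E_M}{G^M-x}\Bigr]_\infty=-\sigma_d(w_j).
\]
Write $\det(1-tL)^{-1}=\prod_{l\geq1}(1-b_lt^l)$ with $b_l\in B$. Logarithmic differentiation
gives $-\Tr L^M=\sum_{l\mid M}l\,b_l^{M/l}$. Thus $\sigma_d(w_0),\dots,\sigma_d(w_n)$ are the
ghost components of $(b_1,b_p,\dots,b_{p^n})$.

Now suppose that $\alpha_0,\dots,\alpha_{n-1}\in B$ have been found, and put
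$\beta=w_n-\sum_{j<n}p^j\alpha_j^{p^{n-j}}$. By the above, $\sigma_d(\beta)\in p^nB$ for all $d$.
Since $\sigma_d(\beta)\to\beta$ as $d\to\infty$, we get $\beta\in p^nB$. We put
$\alpha_n=\beta/p^n$.
\end{proof}

\subsection{The index and the multipliers}

\begin{lemma}\label{lem:lefschetz}
Let $f\in\cM_\lambda$. Suppose that $C_0,\dots,C_n$ exist and that $\mu_0,\dots,\mu_{n-1}$ are not
roots of unity. Then, in Witt vectors of length $n+1$ over $K$,
\[
\alpha(f)=\frac1{1-[\lambda]}+\sum_{j=0}^nV^j\Bigl(\frac1{1-[\mu_j]}\Bigr).
\]
Here $1-[\mu_j]$ is inverted in Witt vectors of length $n+1-j$.
\end{lemma}

\begin{proof}
All the zeros of $f^{p^n}-x$ are simple. In characteristic zero, \eqref{eq:wn} gives
\begin{equation}\label{eq:ghost}
w_l(f)=\frac1{1-\lambda^{p^l}}+\sum_{j=0}^l\frac{p^j}{1-\mu_j^{p^{l-j}}}\qquad(0\leq l\leq n).
\end{equation}
This is the assertion in ghost components.

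Let $K$ have characteristic $p$. The ring $R=W(\cO)\subset W(K)$ is $(p,[\varpi])$-adically
complete. Lift the coefficients of $f$ to obtain a specialization $\tilde f\in xR[[x]]$ of $F$,
with $\tilde f'(0)=1+[\lambda-1]$. For $l\leq n$, the series $\tilde f^{p^l}-x$ is a unit times a
Weierstrass polynomial $\Pi\in R[x]$. By Hensel's lemma, $\Pi$ splits over $W(K)$, with roots
that are distinct modulo $p$. So $R[[x]]/(\Pi)\otimes_RW(K)$ is the ring of $W(K)$-valued
functions on the fixed points of $f^{p^l}$, and composition with $\tilde f$ permutes these points
as $f$ does. By partial fractions, $w_l(\tilde f)$ is the sum of the values of
$1/(1-(\tilde f^{p^l})')$. Hence \eqref{eq:ghost} holds for $\tilde f$, with lifts of $\lambda$
and of the $\mu_j$ to $W(K)$ that do not depend on $l$. As $W(K)$ has no $p$-torsion, the
corresponding identity of Witt vectors holds over the ring $W(K)$. Reduce it along $W(K)\to K$.
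\end{proof}

Let $\bar\alpha_n$ be the image of $\alpha_n$ in $B/J=\mathbb F_p[a_2,a_3,\dots][1/\delta]$. It is a
function on minimally ramified series over $k$.

\begin{lemma}\label{lem:invariant}
Conjugate elements of $\cM_\lambda$ have the same index. The functions $\bar\alpha_n$ are invariant
under conjugation by invertible series in $xk[[x]]$.
\end{lemma}

\begin{proof}
In characteristic zero, let $h\circ f=g\circ h$ and $N=p^n$. By \eqref{eq:res} and
\eqref{eq:kernel}, for $r$ close to $1$,
\[
w_n(g)=\Res_r\frac{h'(x)}{h(x)-h(f^N(x))}=\Res_r\frac1{x-f^N(x)}=w_n(f).
\]
In characteristic $p$, use Lemmas \ref{lem:cycles} and \ref{lem:lefschetz}. For the last assertion,
lift the series and the conjugacy to $W(k)$, keeping the multiplier equal to $1$, and apply the
computation above.
\end{proof}

\subsection{The reduction of the index}

The next proposition explains the exponents in Theorem \ref{thmB}.

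\begin{proposition}\label{prop:triangular}
We have $\bar\alpha_0=a_3/a_2^2$. For $n\geq1$,
\[
\bar\alpha_n=S_n\,a_{2e_n+1}+T_n,\qquad
S_n,T_n\in\mathbb F_p[a_2,\dots,a_{2e_n}][1/\delta],
\]
where $S_n$ is a unit.
\end{proposition}

In the proof, the variation of $w_n$ is expressed through an invariant polar part of a quadratic
differential. This is a standard device in complex dynamics, see \cite{Eps}.

\begin{proof}
Put $\Lambda=W(\overline{\mathbb F}_p)\subset\mathbb C_p$, with $|p|=1/p$. Let
$f=x+a_2x^2+\cdots\in\Lambda[[x]]$ have minimally ramified reduction. Then $w_0(f)=a_3/a_2^2$,
which gives the first assertion.

Let $n\geq1$, $N=p^n$ and $j\geq2e_n+1$, and put $f_t=f+tx^j$. We claim that
\begin{equation}\label{eq:claim}
w_n(f_t)\equiv w_n(f)+p^n\beta t\pmod{p^{n+1}}\qquad(t\in\Lambda),
\end{equation}
where $\beta\in\Lambda$ is a unit if $j=2e_n+1$, and is divisible by $p$ otherwise.

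The series $f-x$ is $x^2$ times a unit. For $l\geq1$ the series $\Phi_l\in\Lambda[[x]]$, defined as
in Section \ref{sec:prelim}, has constant term $p$ and Weierstrass degree $p^l$. So its zeros have
absolute value $p^{-1/p^l}$. Since $e_n>N$, we can choose $r,\rho\in|\mathbb C_p^*|$ with
\[
p^{-1/N}<r<p^{-1/e_n},\qquad p<\rho<r^{-e_n}.
\]
All $e_n+1$ zeros of $f^N-x$ satisfy $|z|<r$, and $|f^N-x|_r=r^{e_n+1}$. For $|t|\leq\rho$ we have
$|tx^j|_r\leq\rho r^{2e_n+1}<r^{e_n+1}$. Hence $|f_t-x|_r<r$, the map $f_t$ is an isometry of
$\overline D_r$, and
\[
|f_t^N-f^N|_r\leq|tx^j|_r<|f^N-x|_r .
\]
Therefore $w(t):=\Res_r\,1/(x-f_t^N)$ is analytic on $|t|\leq\rho$, and $w(t)=w_n(f_t)$ for
$t\in\Lambda$.

Put $v=x^j/f_t'$ and $\Omega=(f_t^N)'/(x-f_t^N)^2$. By the chain rule,
\[
w'(t)=\sum_{i=0}^{N-1}\Res_r\Bigl(\Omega\,\frac{v\circ f_t^i}{(f_t^i)'}\Bigr).
\]
The map $h=f_t^i$ commutes with $f_t^N$. So, with $y=f_t^N(x)$,
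\[
\Omega(h(x))\,h'(x)^2=(f_t^N)'(x)\,\frac{h'(x)h'(y)}{(h(x)-h(y))^2}.
\]
By \eqref{eq:kernel}, this differs from $\Omega$ by an analytic function on $\overline D_r$. Thus
the $i$th term of the sum is $\Res_r\bigl(((\Omega v)\circ h)\,h'\bigr)=\Res_r(\Omega v)$. By
\eqref{eq:res},
\[
w'(t)=N\Res_r(\Omega v),\qquad |w'(t)|\leq|N|\,r^{j-2e_n-1}\leq|N|\qquad(|t|\leq\rho).
\]

Write $w(t)=\sum\beta_lt^l$. Then $|l\beta_l|\rho^{l-1}\leq|N|$. For $l\geq2$ we have
$|l|\rho^{l-1}\geq(\rho/p)^{l-1}>1$, so $|\beta_l|<|N|$. Also $\beta_1=N\beta$, where
$\beta\in\Lambda$ is the value of $\Res_r(\Omega v)$ at $t=0$. The reduction of $\beta$ is the
residue of a Laurent series of order exactly $j-2e_n-2$. It is nonzero if and only if $j=2e_n+1$.
For $t\in\Lambda$, the element $w(t)-w(0)-N\beta t$ of $\Lambda$ has absolute value less than $|N|$,
so it is divisible by $p^{n+1}$. This proves \eqref{eq:claim}.

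We deduce by induction on $n$ that $\alpha_n(f_t)\equiv\alpha_n(f)+\beta t\pmod p$. For $l<n$ we
have $j>2e_l+1$, so $\alpha_l(f_t)\equiv\alpha_l(f)\pmod p$. Hence $p^l\alpha_l^{p^{n-l}}$ takes the
same value at $f_t$ and at $f$ modulo $p^{n+1}$, and \eqref{eq:claim} gives the congruence.

The reduction of $f$ is an arbitrary minimally ramified series over $\overline{\mathbb F}_p$. So
$\bar\alpha_n$ does not involve $a_j$ for $j>2e_n+1$, and it has degree one in $a_{2e_n+1}$ with a
nowhere vanishing leading coefficient. This coefficient is a unit by the Nullstellensatz.
\end{proof}

By the formula for $\bar\alpha_0$, the condition $\delta\neq0$ implies that $\alpha(f)\in\cC$ for
every $f\in\cM_\lambda$.

\section{The normal form}\label{sec:normal}

Write $P_c=P_{\lambda,c}$ and put $\cE:=\{2e_n+1:n\geq0\}$. In this section we prove the following.

\begin{proposition}\label{prop:normal}
Let $f\in\cM_\lambda$. There is a unique $c\in\cC$ with $\alpha(P_c)=\alpha(f)$, and $f$ is conjugate
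to $P_c$.
\end{proposition}

The proof follows three lemmas.

\begin{lemma}\label{lem:homeo}
The map $c\mapsto\alpha(P_c)$ is a homeomorphism of $\cC$ onto itself for the product topology.
\end{lemma}

\begin{proof}
The set $\cC$ is complete for the metric $\sup_n|c_n-c_n'|$. For each $b\in B$, the function
$c\mapsto b(P_c)$ is $1$-Lipschitz for this metric and continuous for the product topology. Indeed,
this is true for polynomials in $\varepsilon$, $1/\delta$ and the $a_j$, and it is preserved under
uniform limits.

Lift $S_n$ and $T_n$ to $\mathbb Z[a_2,\dots,a_{2e_n}][1/\delta]$, and put $S_0=a_2^{-2}$, $T_0=0$.
Define $\Psi\colon\cC\to\cC$ by
\[
\Psi_n(c)=\lambda S_n(P_c)\,c_n+T_n(P_c).
\]
Here $S_n(P_c)$ and $T_n(P_c)$ depend only on $c_0,\dots,c_{n-1}$, and $|S_n(P_c)|=1$. Solving for
$c_0,c_1,\dots$ in turn shows that $\Psi$ is bijective, and that $\Psi^{-1}$ is $1$-Lipschitz and
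continuous for the product topology. By Proposition \ref{prop:triangular},
\[
\alpha(P_c)=\Psi(c)+\varpi R(c)
\]
with coordinatewise addition, where $R\colon\cC\to\cO^{\mathbb N}$ has the same two properties.

Given $b\in\cC$, the equation $\alpha(P_c)=b$ says that $c$ is a fixed point of
$c\mapsto\Psi^{-1}(b-\varpi R(c))$. This is a contraction of $\cC$ with ratio $|\varpi|$, so there is
a unique solution. The successive approximations are continuous in $b$ for the product topology and
converge uniformly. Hence the solution is continuous in $b$.
\end{proof}

The next lemma solves the linearized conjugacy equation over $k$. The use of products along an orbit
is due to Sen \cite{Sen}. We adapt it to vector fields.

\begin{lemma}\label{lem:sen}
Let $g\in k[[x]]$ be minimally ramified, and let $j\geq2$ with $j\notin\cE$. Then there is
$u\in xk[[x]]$ such that $u\circ g-g'u$ has order exactly $j$.
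\end{lemma}

\begin{proof}
Let $n$ be the $p$-adic valuation of the positive integer $(p-1)(j-1)+2$. For all $s,s'\geq0$,
\begin{equation}\label{eq:digits}
(p-1)(j-1-e_s-e_{s'})=(p-1)(j-1)+2-p^{s+1}-p^{s'+1}.
\end{equation}

We first show that $j>e_n$. This is clear if $n=0$. If $n\geq1$, then \eqref{eq:digits} gives
$j\equiv2e_{n-1}+1\pmod{p^n}$, and $j\neq2e_{n-1}+1$ by assumption. For $p\geq3$ there is no smaller
positive integer in this class, since $2e_{n-1}+1\leq p^n$. For $p=2$ the only one is $2^n-1$, which
is $1$ or lies in $\cE$. Hence $j\geq2e_{n-1}+1+p^n>e_n$.

Choose $s\geq n$ so large that $l:=e_s+e_n+1-j$ is positive. By \eqref{eq:digits}, $l$ has $p$-adic
valuation $n$. So $g^l(x)/x-1$ has order $e_n$, by \eqref{eq:divide}. Put
\[
\theta:=g^{p^s}-x,\qquad u:=\theta\Big/\prod_{i=0}^{l-1}g^i(x).
\]
Then $\ord u=e_s+1-l=j-e_n\geq1$. Moreover, $\theta\circ g=g(x+\theta)-g(x)\equiv g'\theta$ modulo
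$\theta^2$. It follows that
\[
\frac{u\circ g}{g'u}=\bigl(1+O(x^{e_s+1})\bigr)\frac{x}{g^l(x)} .
\]
The right-hand side minus $1$ has order $e_n$. So $u\circ g-g'u$ has order $j$.
\end{proof}

The series $u$ can have a much smaller order than $j$. For this reason we do not remove the terms one
at a time, but count dimensions.

\begin{lemma}\label{lem:jets}
Let $f\in\cM_\lambda$ and $M\geq3$. There are $h\in\cA$ and $c\in\cC$ such that
$h\circ f\circ h^{-1}\equiv P_c\pmod{x^{M+1}}$.
\end{lemma}

\begin{proof}
Let $Y$ be the variety over $k$ of jets $g=x+a_2x^2+\dots+a_Mx^M$ with $\delta(a_2,a_3)\neq0$ and
\[
\bar\alpha_n(g)=\bar\alpha_n(\bar f)\quad\text{whenever }2e_n+1\leq M .
\]
By Proposition \ref{prop:triangular} these equations make sense. They can be solved successively for
the $a_j$ with $j\in\cE$. So the remaining coordinates identify $Y$ with the open subset $a_2\neq0$ of an
affine space. Thus $Y$ is irreducible, and its dimension is the number of $j\in[2,M]$ outside $\cE$.

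By Lemma \ref{lem:invariant}, the algebraic group of invertible jets of order $M$ acts on $Y$ by
conjugation. The differential at the identity of the orbit map of $g\in Y$ is
$u\mapsto u\circ g-g'u$. By Lemma \ref{lem:sen} its rank is at least $\dim Y$. Hence every orbit is
dense in $Y$. Orbits are open in their closures, so $Y$ is a single orbit. It contains a point with
$a_2=1$ and $a_j=0$ for all other $j\notin\cE$. After conjugating $f$ by a lift to $\cA$ of a suitable
jet, we may therefore assume that $\bar f\equiv\overline{P_{c'}}\pmod{x^{M+1}}$ for some $c'\in\cC$.

Now consider the equation $h\circ f-P_c\circ h\equiv0\pmod{x^{M+1}}$. The linear terms cancel. So it is a
system of $M-1$ polynomial equations over $\cO$, in the coefficients of $h$ and the $c_n$ with
$2e_n+1\leq M$. Its reduction has the solution $(x,\bar c')$, where the differential is
\[
(u,\dot c)\longmapsto u\circ\bar f-\bar f'u-\sum_n\dot c_nx^{2e_n+1}.
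\]
By Lemma \ref{lem:sen}, the image contains an element of each order $2,\dots,M$. So the differential is
surjective, and Hensel's lemma lifts the solution to $\cO$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
Lemma \ref{lem:homeo} gives the existence and uniqueness of $c$. By Lemma \ref{lem:jets}, choose
$h_M\in\cA$ and $c^{(M)}\in\cC$ with
\[
g_M:=h_M\circ f\circ h_M^{-1}\equiv P_{c^{(M)}}\pmod{x^{M+1}}.
\]
By Lemma \ref{lem:invariant}, $\alpha(g_M)=\alpha(f)$. Modulo any power of $J$, the element $\alpha_n$
involves only finitely many coefficients. Hence $\alpha_n(P_{c^{(M)}})\to\alpha_n(f)$ for each $n$. By
Lemma \ref{lem:homeo}, $c^{(M)}\to c$ coordinatewise. So $g_M\to P_c$ coefficientwise, and therefore
uniformly on $\overline D_r$ for each $r<1$. The same holds for any fixed iterate.

Let $z$ be a fixed point of $f^N$, with $N=p^n$, and put $y_M=h_M(z)$. Then $|y_M|=|z|$ and
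$g_M^N(y_M)=y_M$, so $P_c^N(y_M)-y_M\to0$. The series $P_c^N-x$ is a unit of $\cO[[x]]$ times a monic
polynomial. Hence a subsequence of $(y_M)$ converges to one of the roots of that polynomial.

The map $f$ has countably many periodic points. By a diagonal argument, a subsequence of $(h_M)$
converges at all of them. By Lemma \ref{lem:vitali} it converges coefficientwise. The limit $h$ lies in
$\cA$ and satisfies $h\circ f=P_c\circ h$.
\end{proof}

\begin{remark}\label{rem:nottingham}
Every minimally ramified $g=x+\cdots\in k[[x]]$ is conjugate over $k$ to a unique series
$x+x^2+\sum_nc_nx^{2e_n+1}$. Indeed, the $\bar\alpha_n(g)$ determine the $c_n$, and the proof of Lemma
\ref{lem:jets} gives conjugating jets of every order. Those of a given order form a coset of an algebraic
subgroup. Their images in the jets of a fixed lower order form a decreasing sequence of non-empty closed
sets, which stabilizes. So the inverse limit is non-empty.
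\end{remark}

\section{Classification by multipliers}\label{sec:classification}

\subsection{Multipliers close to one}

\begin{proof}[Proof of Theorem \ref{thmC}]
The index is a conjugacy invariant by Lemma \ref{lem:invariant}. It separates conjugacy classes by
Proposition \ref{prop:normal}, and its image is $\cC$ by Lemma \ref{lem:homeo}. Formula \eqref{eq:index}
follows from Lemmas \ref{lem:cycles} and \ref{lem:lefschetz}. This also gives the necessity in the last
assertion.

Conversely, let $(\mu_n)$ be a sequence without roots of unity for which the right-hand side of
\eqref{eq:index} lies in $\cC$. Choose $f\in\cM_\lambda$ with this index. Suppose that, for all $j<n$, the
cycle $C_j$ of $f$ exists and has multiplier $\mu_j$. By Lemma \ref{lem:cycles}, $C_n$ exists. Compare
\eqref{eq:index} with Lemma \ref{lem:lefschetz} in Witt vectors of length $n+1$. All terms but the last
cancel, and we get $1/(1-\mu_n(f))=1/(1-\mu_n)$. By induction, $\mu_n(f)=\mu_n$ for all $n$.
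\end{proof}

For $m=1$, Theorem \ref{thmA} follows from Theorem \ref{thmC}, because multipliers are conjugacy
invariants and determine the index by \eqref{eq:index}. Theorem \ref{thmB} follows from Proposition
\ref{prop:normal} and Lemma \ref{lem:invariant}.

\subsection{General multipliers}\label{sec:general}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Let $m$ be arbitrary. Conjugation by $x+bx^j$ changes the coefficient of $x^j$ by
$b(\lambda^j-\lambda)$ and leaves the lower ones alone. The factor $\lambda^j-\lambda$ is a unit unless
$j\equiv1\pmod m$. So every element of $\cG_\lambda$ is conjugate to a \emph{symmetric} series
$f(x)=\lambda x\phi(x^m)$, with $\phi\in1+y\cO[[y]]$. The map $y=x^m$ semi-conjugates such an $f$ to
\[
\hat f(y):=\lambda^my\,\phi(y)^m .
\]
As $p\nmid m$, the map $f\mapsto\hat f$ is a bijection from the symmetric series in $\cG_\lambda$ onto
$\cG_{\lambda^m}$. It sends $P_{\lambda,c}$ to $P_{\lambda^m,c}$. We check that it respects conjugacy,
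minimal ramification and multipliers.

Let $h$ conjugate two symmetric series, and let $\zeta^m=1$. Then $\zeta^{-1}h(\zeta x)$ is a conjugacy with
the same linear term. It equals $h$, because $\lambda$ is not a root of unity. So $h(x)=x\chi(x^m)$, and $h$
descends to $y\chi(y)^m\in\cA$. Every element of $\cA$ arises in this way, since units of $\cO[[y]]$ have
$m$th roots. Hence $f$ and $g$ are conjugate if and only if $\hat f$ and $\hat g$ are.

Next write $f^{mp^n}(x)=x\psi(x^m)$. Then $\hat f^{mp^n}-y=y(\psi(y)^m-1)$ is a unit times $y(\psi(y)-1)$.
By \eqref{eq:divide} it is also a unit times $\hat f^{p^n}-y$. Thus $i_n(f)=m\,i_n(\hat f)$, and
$f\in\cM_\lambda$ if and only if $\hat f\in\cM_{\lambda^m}$.

Finally, let $z\neq0$ be such that $z^m$ has minimal period $p^n$ under $\hat f$. Then $f^{p^n}(z)=\zeta z$,
where $\zeta^m=1$ and $\bar\zeta=\bar\lambda^{p^n}$. So $\zeta$ has order $m$, and the preimage of the cycle
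of $z^m$ is a single cycle of period $mp^n$. Its multiplier is $\mu_n(f)=\mu_n(\hat f)^m$. The $m$th power map
is injective on $1+D$, so $\mu_n(f)$ determines $\mu_n(\hat f)$. One is a root of unity if and only if the
other is. Both theorems now follow from the case $m=1$.
\end{proof}

\section{Isospectral deformations}\label{sec:deform}

In this section $K$ has characteristic zero, $|p|=1/p$ and $\kappa:=p^{-1/(p-1)}$. For $f\in\cG_\lambda$ let
$H_f=x+\cdots$ be the formal series with $H_f\circ f=\lambda H_f$. A conjugacy from $f^m$ to $g^m$ has the
form $H_g^{-1}\circ(bH_f)$, so it also conjugates $f$ to $g$. To prove Theorem \ref{thmD} we may therefore
assume $m=1$.

We use the iterative logarithm of Lubin \cite{Lub} and Rivera-Letelier \cite[\S3.2]{RL}. The limit
\[
\xi=\lim_{n\to\infty}p^{-n}(f^{p^n}-x)
\]
exists uniformly on $\overline D_r$ for each $r<1$. It satisfies $\xi\circ f=f'\xi$, and formally
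$\xi=(\log\lambda)H_f/H_f'$. Its zeros are the periodic points, and $\xi'(z)=N^{-1}\log(f^N)'(z)$ if
$f^N(z)=z$.

We need one refinement. Suppose that $G=f^{p^n}$ satisfies $|G-x|_r<\kappa r$. The operator
$\nabla\phi=\phi\circ G-\phi$ has norm less than $\kappa$ on $\overline D_r$. Dividing
$G^{p^s}-x=\sum_{l\geq1}\binom{p^s}{l}\nabla^lx$ by $p^s$ and letting $s\to\infty$ gives
\begin{equation}\label{eq:log}
p^n\xi=\sum_{l\geq1}\frac{(-1)^{l-1}}{l}\nabla^lx,
\qquad\text{so}\qquad |p^n\xi-(G-x)|_r<|G-x|_r .
\end{equation}
For the inequality we used $|l|\geq\kappa^{l-1}$. In particular, $\xi$ and $G-x$ have the same number of zeros
in $\overline D_r$.

The main step is to show that an analytic solution of the linearized conjugacy equation is bounded, up to a
multiple of $\xi$.

\begin{lemma}\label{lem:bounded}
Let $f\in\cG_\lambda$ satisfy $i_n:=i_n(f)\leq Cp^n$ for all $n$, where $C\geq1$. Put
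\[
A:=C\kappa^{-3}\max\{1,\,1/\log(1/\kappa)\}.
\]
Let $u$ be analytic on $D$, with $u(0)=0$ and $u\circ f-f'u\in x\cO[[x]]$. Then there is $\gamma\in K$ such
that all the coefficients of $u-\gamma\xi$ have absolute value at most $A$.
\end{lemma}

\begin{proof}
The function $d_n(r)=|f^{p^n}-x|_r/r$ is continuous and non-decreasing. It tends to $1$ as $r\to1$, and to $0$
as $n\to\infty$ for fixed $r$. So for large $n$ there are $r_n<s_n<1$ with $d_n(r_n)=\kappa^3$ and
$d_n(s_n)=\kappa^2$, and $r_n\to1$. The slope of $\log d_n$ as a function of $\log r$ is at most $i_n$. Hence
\begin{equation}\label{eq:width}
\log(s_n/r_n)\geq\log(1/\kappa)/i_n .
\end{equation}
By \eqref{eq:log}, $\xi/x$ has at most $i_n$ zeros in $\overline D_{s_n}$, and
\begin{equation}\label{eq:xi}
|\xi|_r/r\geq\kappa^3p^n\qquad(r\geq r_n).
\end{equation}

Let $\gamma_n$ be the constant term in the Laurent expansion of $u/\xi$ on a thin annulus just outside
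$|x|=r_n$. Put $U=u-\gamma_n\xi$ and $Y(r)=|U|_r/r$. We claim that $Y(r_n)\leq A$.

Suppose not. Let $Z(r)$ be the number of zeros of $U/x$ in $\overline D_r$. It is the right derivative of
$\log Y$ with respect to $\log r$. Consider $r\in(r_n,s_n)$ such that $U\xi$ has no zero on $|x|=r$. This
excludes finitely many radii. Put $\psi=U/\xi$ and $\nu(r)=\Res_r(\psi'/\psi)$. The integer $\nu(r)$ is the
exponent of the dominant monomial of $\psi$ on $|x|=r$, and
\begin{equation}\label{eq:nuZ}
Z(r)-i_n\leq\nu(r)\leq Z(r).
\end{equation}
We have
\[
\frac{\psi\circ f}{\psi}=1+\eta,\qquad
\eta=\frac{u\circ f-f'u}{f'U},\qquad |\eta|_r\leq\frac1{Y(r)}<\kappa .
\]
For every $N\geq1$, the function $\log(\psi\circ f^N/\psi)$ is the sum of the $\log(1+\eta)\circ f^i$ with
$0\leq i<N$. Since $\xi\circ f=f'\xi$, formula \eqref{eq:res} gives
\[
\Res_r\frac{\log(\psi\circ f^N/\psi)}{N\xi}=\Res_r\frac{\log(1+\eta)}{\xi}.
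\]
Let $N=p^s\to\infty$. By Taylor's formula, $N^{-1}\log(\psi\circ f^N/\psi)\to\xi\psi'/\psi$ for the norm
$|\cdot|_r$. Hence
\[
\nu(r)=\Res_r\frac{\log(1+\eta)}{\xi}.
\]
By \eqref{eq:res} and \eqref{eq:xi}, the $p$-adic absolute value of $\nu(r)$ is at most
$1/(\kappa^3p^nY(r))$. So if $\nu(r)\neq0$, its usual absolute value is at least $\kappa^3p^nY(r)$. This number
exceeds $\kappa^3p^nA\geq i_n$. By \eqref{eq:nuZ}, $\nu(r)$ is then positive, and
\begin{equation}\label{eq:blowup}
Z(r)\geq\kappa^3p^nY(r)>i_n .
\end{equation}

For $r$ slightly larger than $r_n$ we have $\nu(r)\neq0$, since there $\psi$ has no constant term. As $Z$ is
non-decreasing, $Z>i_n$ on all of $(r_n,s_n)$. By \eqref{eq:nuZ}, $\nu$ never vanishes there, so
\eqref{eq:blowup} holds for all the radii considered. Thus the derivative $-Z/Y$ of $1/Y$ with respect to
$\log r$ is at most $-\kappa^3p^n$. Integrating and using \eqref{eq:width}, we obtain
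\[
\frac1{Y(r_n)}\geq\frac{\kappa^3p^n\log(1/\kappa)}{i_n}\geq\frac1A .
\]
This contradiction proves the claim.

We now have $|u-\gamma_n\xi|_r\leq Ar$ for $r\leq r_n$. If $r_l\geq r_n$, then \eqref{eq:xi} gives
$|\gamma_l-\gamma_n|\leq A\kappa^{-3}p^{-n}$. So $(\gamma_n)$ has a limit $\gamma$, and
$|u-\gamma\xi|_r\leq Ar$ for all $r<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
All the $f_t$ have the same reduction, so they satisfy $i_n\leq Cp^n$ with one constant $C$. None of them has a
parabolic cycle. Restrict $t$ to the disk $T=\{|t|\leq\kappa^4\}$, and let a dot denote $\partial/\partial t$.
For all $N\geq1$ and $r<1$,
\begin{equation}\label{eq:close}
|f_t^N-f_0^N|_r\leq\kappa^4r .
\end{equation}
By \eqref{eq:log}, the iterative logarithm $\xi_t(x)$ is then analytic on $T\times\overline D_r$ for each $r<1$.

Write $H_t=H_{f_t}$ and put $u_t:=-\dot H_t/H_t'$. This is a formal series in $x$ of order at least two, whose
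coefficients are analytic on $T$. Differentiating $H_t\circ f_t=\lambda H_t$ and
$1/\xi_t=H_t'/(H_t\log\lambda)$ gives
\begin{equation}\label{eq:cohomological}
\dot f_t=u_t\circ f_t-f_t'u_t,\qquad (u_t/\xi_t)'=\dot\xi_t/\xi_t(x)^2 .
\end{equation}

\emph{Step 1: $u_t$ converges on $D$.} The zeros of $\xi_t$ are simple, so each zero $z(t)$ moves analytically
for nearby parameters. The analytic function $\xi_t'(z(t))$ takes values in a countable set, since the family is
isospectral. It is therefore constant. The residue of $\dot\xi_t/\xi_t(x)^2$ at $z=z(t)$ is
\[
\frac1{\xi_t'(z)^2}\Bigl(\dot\xi_t'(z)-\frac{\dot\xi_t(z)\,\xi_t''(z)}{\xi_t'(z)}\Bigr)
=\frac1{\xi_t'(z)^2}\,\frac{d}{dt}\,\xi_t'(z(t))=0 .
\]
So on $\overline D_r$ this function is the sum of an analytic function and finitely many multiples of
$(x-z)^{-2}$. On $|x|<r$ it has a meromorphic primitive, with at most simple poles at the zeros of $\xi_t$. By
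\eqref{eq:cohomological}, $u_t$ converges on $|x|<r$ for every $r<1$.

\emph{Step 2: a bounded solution that is analytic in $t$.} By Lemma \ref{lem:bounded}, for each $t\in T$ there is
$\gamma(t)$ such that the coefficients of $v_t:=u_t-\gamma(t)\xi_t$ are bounded by $A$. Let $r_n$ be the radius
attached to $f_0$ in the proof of that lemma. Choose $l$ such that the term of degree $l$ of $f_0^{p^n}-x$ has
norm $\kappa^3r_n$ at radius $r_n$. Let $u_{t,l}$ and $\xi_{t,l}$ be the coefficients of $x^l$ in $u_t$ and
$\xi_t$. By \eqref{eq:close} and \eqref{eq:log}, $|\xi_{t,l}|\geq\kappa^3p^n$ for all $t\in T$. Hence
\[
|\gamma(t)-u_{t,l}/\xi_{t,l}|\leq A\kappa^{-3}p^{-n}\qquad(t\in T).
\]
So $\gamma$ is a uniform limit of analytic functions on $T$. Thus the coefficients of $v_t$ are analytic on $T$
and bounded by $A$. We still have $v_t(0)=0$ and $\dot f_t=v_t\circ f_t-f_t'v_t$.

\emph{Step 3: integration.} Let $\mathcal D=\partial_t+v_t\,\partial_x$. The formal solution of
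$\dot h_t=v_t\circ h_t$ with $h_0=x$ is
\[
h_t=\sum_{j\geq0}\frac{t^j}{j!}\,(\mathcal D^jx)\big|_{t=0}.
\]
On bounded analytic functions on $T\times D$, the operator $\mathcal D$ has norm at most
$A'=\max(A,\kappa^{-4})$. Since $|j!|\geq\kappa^{j}$, the series converges for $|t|<\kappa/A'$ to an element of
$\cA$. Both $f_t\circ h_t$ and $h_t\circ f_0$ solve $\dot y=v_t(y)$ with initial value $f_0$. They are therefore
equal.
\end{proof}

\subsection{Example of a non-trivial isospectral family}

Let $K=\mathbb C_p$ and $\lambda=1+p$. Let $\mathcal F_t$ be the Lubin--Tate universal deformation \cite{LT} of a
one-dimensional formal group of height two over $\overline{\mathbb F}_p$. Let $f_t$ be multiplication by $\lambda$
on $\mathcal F_t$.

The fixed points of $f_t^N$ are the points killed by $\lambda^N-1$. So $i_n(f_t)$ is comparable to $p^{2n}$. The
series $H_{f_t}$ is the logarithm of $\mathcal F_t$. It converges on $D$ and its derivative has no zero there.
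Differentiating $H_{f_t}\circ f_t^N=\lambda^NH_{f_t}$ shows that every fixed point of $f_t^N$ has multiplier
$\lambda^N$. The family is thus isospectral, without parabolic cycles.

A conjugacy from $f_0$ to $f_t$ has the form $H_{f_t}^{-1}\circ(bH_{f_0})$. It is therefore an isomorphism of formal
groups over $\cO$. By \cite{LT}, the parameters $t$ for which there is such an isomorphism form one orbit of the
automorphism group of the reduction. This group is profinite and acts continuously, so the orbit is compact. A
compact subset of $\mathbb C_p$ contains no disk. Hence the conclusion of Theorem \ref{thmD} fails for this family.

\begin{thebibliography}{99}

\bibitem{Alm} G.~Almkvist, The Grothendieck ring of the category of endomorphisms,
\emph{J. Algebra} 28 (1974), 375--388.

\bibitem{Eps} A.~Epstein, Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality,
arXiv:math/9902158.

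\bibitem{HY} M.~Herman and J.-C.~Yoccoz, Generalizations of some theorems of small divisors to
non-Archimedean fields, in \emph{Geometric Dynamics}, Lecture Notes in Math. 1007, Springer, 1983,
408--447.

\bibitem{JX} Z.~Ji and J.~Xie, The multiplier spectrum morphism is generically injective,
arXiv:2309.15382.

\bibitem{Kea} K.~Keating, Automorphisms and extensions of $k((t))$,
\emph{J. Number Theory} 41 (1992), 314--321.

\bibitem{LMS} F.~Laubie, A.~Movahhedi and A.~Salinier, Syst\`emes dynamiques non archim\'ediens et
corps des normes, \emph{Compositio Math.} 132 (2002), 57--98.

\bibitem{LS} F.~Laubie and M.~Sa\"{\i}ne, Ramification of some automorphisms of local fields,
\emph{J. Number Theory} 72 (1998), 174--182.

\bibitem{LSY} G.~Levin, M.~Sodin and P.~Yuditskii, Ruelle operators with rational weights for Julia
sets, \emph{J. Anal. Math.} 63 (1994), 303--331.

\bibitem{Lin04} K.-O.~Lindahl, On Siegel's linearization theorem for fields of prime characteristic,
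\emph{Nonlinearity} 17 (2004), 745--763.

\bibitem{Lin13} K.-O.~Lindahl, The size of quadratic $p$-adic linearization disks,
\emph{Adv. Math.} 248 (2013), 872--894.

\bibitem{LRL1} K.-O.~Lindahl and J.~Rivera-Letelier, Optimal cycles in ultrametric dynamics and
minimally ramified power series, \emph{Compos. Math.} 152 (2016), 187--222.

\bibitem{LRL2} K.-O.~Lindahl and J.~Rivera-Letelier, Generic parabolic points are isolated in positive
characteristic, \emph{Nonlinearity} 29 (2016), 1596--1621.

\bibitem{Lub} J.~Lubin, Non-Archimedean dynamical systems,
\emph{Compositio Math.} 94 (1994), 321--346.

\bibitem{LT} J.~Lubin and J.~Tate, Formal moduli for one-parameter formal Lie groups,
\emph{Bull. Soc. Math. France} 94 (1966), 49--59.

\bibitem{McM} C.~McMullen, Families of rational maps and iterative root-finding algorithms,
\emph{Ann. of Math.} 125 (1987), 467--493.

\bibitem{NRL} J.~Nordqvist and J.~Rivera-Letelier, Residue fixed point index and wildly ramified power
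series, \emph{J. London Math. Soc.} 102 (2020), 470--497.

\bibitem{Ren} R.~Ren, Non-linearizability of power series over complete non-Archimedean fields of
positive characteristic, arXiv:2001.11601.

\bibitem{RL} J.~Rivera-Letelier, Dynamique des fonctions rationnelles sur des corps locaux,
\emph{Ast\'erisque} 287 (2003), 147--230.

\bibitem{Sen} S.~Sen, On automorphisms of local fields, \emph{Ann. of Math.} 90 (1969), 33--46.

\bibitem{SS} M.~Shub and D.~Sullivan, Expanding endomorphisms of the circle revisited,
\emph{Ergodic Theory Dynam. Systems} 5 (1985), 285--289.

\bibitem{Win} J.-P.~Wintenberger, Automorphismes des corps locaux de caract\'eristique $p$,
\emph{J. Th\'eor. Nombres Bordeaux} 16 (2004), 429--456.

\end{thebibliography}

\end{document}
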